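```latex
\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}

\title{\bf Existence and nonexistence of static black holes with charged scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider static, spherically symmetric, asymptotically flat black holes of the
Einstein--Maxwell equations coupled to a charged scalar field with mass $m>0$ and
self-interaction $U\ge0$. Let $\ga$ be the charge of the field in gravitational units
and let $\om_0^2=\inf_{s>0}2U(s)/s^2$. We prove that a black hole with nonzero scalar
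field exists, for some value of the gravitational coupling, if and only if
$$\om_0<\min\{m,\ga\}.$$
This determines the potentials and charges for which the no-hair statement of Mayo and
Bekenstein is true. It is true for the Einstein--Maxwell--Klein--Gordon system, and it
fails for Q-ball potentials. The solutions are obtained by a penalization method.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the system
$$
\left\{\begin{aligned}
&(rN)'=1-\frac{Q^2}{r^2}-\ka r^2\big(Nu'^2+\Om^2u^2+2U(u)\big),\\
&N\sigma'=\ka r\sigma\big(Nu'^2+\Om^2u^2\big),\\
&\Phi'=\frac{\sigma Q}{r^2},\qquad \sigma NQ'=\ka\ga^2r^2\Phi u^2,\\
&(r^2\sigma Nu')'=r^2\sigma\big(U'(u)-\Om^2u\big),
\end{aligned}\right.
\qquad \Om=\frac{\ga\Phi}{\sigma\sqrt N},
\eqno{(EMS)}
$$
for real functions $N,\sigma,\Phi,Q,u$ of $r>r_H$, where $r_H,\ka,\ga$ are positive
constants and $U$ is a nonnegative potential.

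The system comes from the Lagrangian
$$
\frac{\mathrm{Scal}}{16\pi G}-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac12|d\Psi-ieA\Psi|^2-U(|\Psi|),\qquad F=dA,
$$
which couples gravity and electromagnetism to a scalar field of charge $e$. One sets
$\ka=4\pi G$ and $\ga=e/\sqrt\ka$, and looks for solutions of the form
$$
ds^2=-\sigma^2N\,dt^2+N^{-1}dr^2+r^2g_{S^2},\qquad A=\ka^{-1/2}\Phi\,dt,\qquad \Psi=u(r).
$$
A factor $e^{-i\om t}$ in $\Psi$ only adds a constant to $\Phi$. We call
\emph{black hole} a solution of $(EMS)$ in $C^2([r_H,\infty))$ such that
$$
N(r_H)=0<N'(r_H),\qquad N>0\ \text{ in }(r_H,\infty),\qquad \sigma>0\ \text{ in }[r_H,\infty),
$$
and such that $r(1-N)$ is bounded and $u\to0$ as $r\to\infty$. Thus the horizon is
nondegenerate and the mass is finite. The black hole has \emph{hair} if $u\not\equiv0$.
Without hair it is a Reissner--Nordstr\"om solution,
\begin{equation}\label{RN}
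N_0=\Big(1-\frac{r_H}r\Big)\Big(1-\frac{q^2r_H}r\Big),\qquad \sigma=1,\qquad
\Phi_0=q\Big(1-\frac{r_H}r\Big),\qquad Q=qr_H,
\end{equation}
with $|q|<1$, up to the scale of $t$ and a constant in $\Phi$.

For a neutral field there is no hair, whatever the potential $U\ge0$. This is due to
Heusler \cite{He}, Bekenstein \cite{B} and Sudarsky \cite{Su}, and Pe\~na and Sudarsky
\cite{PS} allowed a harmonic dependence on time. In 1996, Mayo and Bekenstein \cite{MB}
stated the same conclusion for charged fields. In 2020, Hong, Suzuki and Yamada
\cite{HSY1,HSY2} observed that the argument of \cite{MB} neglects the mass term at
infinity. They, and independently Herdeiro and Radu \cite{HR}, found hairy solutions
numerically for potentials of Q-ball type.

Two questions were left. The first is to prove that such solutions exist. The second is
to decide what remains of the theorem, in particular for the free massive field
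$U=m^2s^2/2$. For that field, the results known to us concern a test field on the fixed
background \eqref{RN}; see Hod \cite{Hod} and \cite{HR}. The rigorous constructions of
hairy black holes known to us use Yang--Mills fields \cite{SWY}, rotation \cite{CS}, or a
negative cosmological constant \cite{Z}. Without gravity and horizon, $(EMS)$ becomes the
Klein--Gordon--Maxwell system, for which we refer to \cite{APP} and its references.

We answer both questions. The construction is motivated by the paper of Alves,
Figueiredo and Yang \cite{AFY} on the Choquard equation, which builds on del Pino and
Felmer \cite{DF} and on Alves and Souto \cite{AS}; see also \cite{MVS}. In \cite{AFY} the
nonlinearity is modified outside a large ball, the nonlocal coefficient is bounded a
priori, and a decay estimate shows that the modification is never active. In $(EMS)$ the
metric and the electric potential are nonlocal functions of $u$, and they play the part
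of the Riesz potential. We follow the same three steps. The mountain pass theorem is
replaced by shooting, in the spirit of Berestycki, Lions and Peletier \cite{BLP}.

Throughout the paper the potential satisfies
$$
U\in C^\infty(\R),\qquad U(-s)=U(s)\ge0\quad\forall s\in\R, \eqno{(U_1)}
$$
$$
U(0)=0,\qquad U''(0)=m^2\ \text{ with } m>0. \eqno{(U_2)}
$$
We define $\om_0\in[0,m]$ by
$$
\om_0^2=\inf_{s>0}\frac{2U(s)}{s^2}.
$$
The inequality $\om_0<m$ is Coleman's condition for the existence of Q-balls \cite{C}.
Our first result is the following.

\begin{thm}\label{T1}
Assume $(U_1)$--$(U_2)$. Let $\ga>0$, $r_H>0$ and $0<q<1$, and set $\om=\ga q$. Suppose
that $\om_0<\om<m$ and that $\om^2$ is a regular value of $s\mapsto2U(s)/s^2$ on
$(0,\infty)$. Then there is $\ka_0>0$ such that, for $0<\ka<\ka_0$, system $(EMS)$ has a
smooth black hole with horizon radius $r_H$, $Q(r_H)=qr_H$ and $u>0$. The functions $u$
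and $u'$ decay exponentially.
\end{thm}

These spacetimes satisfy the dominant energy condition, because $U\ge0$. The proof shows
that their mass and total charge tend to those of \eqref{RN} as $\ka\to0$. Hence, for
small $\ka$, each of them shares its mass and charge with a Reissner--Nordstr\"om black
hole.

Replacing $U$ by $\varepsilon^2U(\cdot/\varepsilon)$ has the same effect on $(EMS)$ as
replacing $\ka$ by $\varepsilon^2\ka$ with $\ga$ fixed. So the smallness of $\ka$ can be
read as a condition on the potential alone.

\medskip
\noindent{\bf Example 1:} Fix any $G,e,m>0$ and let
$$
U(s)=\frac{m^2s^2}2\Big(1-\frac{s^2}{\varepsilon^2}\Big)^2.
$$
Then $\om_0=0$, and all values in $(0,m^2)$ are regular. Every horizon with $r_H>0$ and
$0<q<\min\{1,m/\ga\}$ therefore carries hair when $\varepsilon$ is small.

\medskip
The second result has no smallness assumption, and no assumption on the sign or the
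monotonicity of $u$.

\begin{thm}\label{T2}
Assume $(U_1)$--$(U_2)$ and $\om_0\ge\min\{m,\ga\}$. Then, for every $\ka>0$, every black
hole of $(EMS)$ has $u\equiv0$.
\end{thm}

\noindent{\bf Example 2:} Let $U(s)=m^2s^2/2+\alpha s^4$ with $\alpha\ge0$. Then
$\om_0=m$, so there is no hair for any $G$ and $e$. The case $\alpha=0$ is the
Einstein--Maxwell--Klein--Gordon system.

\medskip
By Sard's theorem, almost every $\om\in(\om_0,\min\{m,\ga\})$ is admissible in Theorem
\ref{T1}. The two theorems thus give a complete alternative.

\begin{cor}
Assume $(U_1)$--$(U_2)$ and let $\ga>0$. The following are equivalent:
\begin{itemize}
\item[$(1)$] $(EMS)$ has a black hole with hair for some $\ka>0$;
\item[$(2)$] $(EMS)$ has a black hole with hair for all small $\ka>0$;
\item[$(3)$] $\om_0<\min\{m,\ga\}$.
\end{itemize}
\end{cor}

We make no claim about extremal horizons, about stability, or about the size of $\ka_0$.

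In Section 2 we set up and solve the penalized problem. In Section 3 we remove the
penalization, which proves Theorem \ref{T1}. Section 4 contains the proof of Theorem
\ref{T2}.

\bigskip
{\bf Notations}
\medskip

\noindent$\bullet$ $c,C,C_i$ are positive constants that may change from line to line.

\noindent$\bullet$ A dot is the derivative with respect to proper distance,
$\dot f=\sqrt N f'$. The horizon is at finite proper distance, since $N'(r_H)>0$.

\noindent$\bullet$ For $r>r_H$ we write
$$
V=\sigma\sqrt N,\quad g=\frac{\dot V}V,\quad k=\frac{\sqrt N}r,\quad H=g+2k,\quad
E=\frac Q{r^2},\quad h=\frac\Phi V,
$$
so that $\Om=\ga h$.

\noindent$\bullet$ $P=\frac12\dot u^2+\frac12\Om^2u^2-U(u)$ is the radial pressure of the
scalar field. The last equation of $(EMS)$ gives
\begin{equation}\label{KG}
\ddot u+H\dot u=U'(u)-\Om^2u,\qquad \dot P=-H\dot u^2+\Om\dot\Om u^2.
\end{equation}

\noindent$\bullet$ $U'(s)/s$ is extended by $m^2$ at $s=0$. It is then smooth and even.

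\section{The penalized problem}

We begin with the initial value problem at the horizon.

\begin{lem}\label{IVP}
Let $\ka\ge0$ and $a,q\in\R$ satisfy $q^2+2\ka r_H^2U(a)<1$. Then $(EMS)$ has a unique
maximal $C^2$ solution with $\sigma>0$, $N>0$ for $r>r_H$, $N'(r_H)>0$ and
$$
N=\Phi=0,\qquad \sigma=1,\qquad Q=qr_H,\qquad u=a\qquad\text{at } r=r_H.
$$
It extends smoothly across $r_H$, and
\begin{equation}\label{hor}
r_HN'(r_H)=1-q^2-2\ka r_H^2U(a),\qquad N'(r_H)u'(r_H)=U'(a).
\end{equation}
For each $R>r_H$, the pairs $(a,\ka)$ for which the solution exists on $[r_H,R]$ form an
open set, on which the solution depends continuously on $(a,\ka)$ in $C^1([r_H,R])$.
\end{lem}

\begin{proof}
Put $x=r-r_H$, $\mathbf y=(u,\sigma,Q)$ and $\mathbf z=x^{-1}(rN,\Phi,r^2\sigma Nu')$.
The quantities $u'$, $N/x$, $\Phi/N$, $\Om^2/x$ and $\Om^2/N$ are smooth functions of
$(x,\mathbf y,\mathbf z)$ where $\sigma>0$ and $z_1>0$. Hence the problem takes the form
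$$
\mathbf y(x)=\mathbf y(0)+\int_0^xF(t,\mathbf y,\mathbf z)\,dt,\qquad
\mathbf z(x)=\frac1x\int_0^x\big(G_0(t,\mathbf y)+t\,G_1(t,\mathbf y,\mathbf z)\big)dt,
$$
with $F,G_0,G_1$ smooth, also in $\ka$, and
$$
G_0=\big(1-Q^2/r^2-2\ka r^2U(u),\ \sigma Q/r^2,\ r^2\sigma U'(u)\big).
$$
In particular $\mathbf z(0)=G_0(0,\mathbf y(0))$, which gives \eqref{hor} and $z_1(0)>0$.

Use the norm $\max\{K|\mathbf y|_\infty,|\mathbf z|_\infty\}$, with $K$ large compared
with the Lipschitz constant of $G_0$. On a short interval around $x=0$, the right-hand
sides define a contraction of a small ball centered at $(\mathbf y(0),\mathbf z(0))$,
locally uniformly in $(a,\ka)$. This gives existence, uniqueness and continuous
dependence. For a continuous function $G$, the derivative of $x^{-1}\int_0^xtG(t)\,dt$ is
$G(x)-\int_0^1tG(tx)\,dt$. So $\mathbf y,\mathbf z\in C^j$ implies first
$\mathbf y\in C^{j+1}$ and then $\mathbf z\in C^{j+1}$. For $r>r_H$ the system is a
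regular ordinary differential equation.
\end{proof}

Since $\Phi/N$ is smooth at $r_H$, the metric, $A$ and $\Psi$ are smooth across the future
horizon in the coordinate $t+\int dr/(\sigma N)$.

From here to the end of Section 3, $r_H$, $q$ and $\om$ are as in Theorem \ref{T1}. We
denote by $u_a$ the scalar field given by Lemma \ref{IVP} for $\ka=0$. In that case the
other unknowns are given by \eqref{RN}, and
\begin{equation}\label{bg}
\Om^2=\om^2\frac{r-r_H}{r-q^2r_H}<\om^2,\qquad 0\le\Om\dot\Om\le\frac C{r^2},\qquad
H>0,\qquad \lim_{r\to\infty}rH=2.
\end{equation}

Let $\zeta$ be the first positive point where $2U(\zeta)=\om^2\zeta^2$. It exists because
$\om_0<\om<m$, and $U'(\zeta)<\om^2\zeta$ because $\om^2$ is a regular value. So we can
fix $0<s_0<\zeta<s_1$ and $\eta>0$ such that, for $\ka=0$ and all large $r$,
\begin{equation}\label{well}
\left\{\begin{aligned}
&U(s)\ge\tfrac12\Om^2s^2 &&\text{for } 0\le s\le s_0,\\
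&U'(s)-\Om^2s\le-\eta &&\text{for } s_0\le s\le s_1,\\
&\tfrac12\Om^2s_1^2-U(s_1)\ge3\eta.
\end{aligned}\right.
\end{equation}
We also fix $\nu\in(\om,m)$, define $\mu>0$ by $4\mu^2=\nu^2-\om^2$, and choose
$\delta\in(0,s_1)$ with
$$
(1+m^2)\delta^2<2\eta\qquad\text{and}\qquad U'(s)/s\ge\nu^2\ \text{ for }|s|\le\delta.
$$
The next estimate will allow us to remove the penalization.

\begin{lem}\label{AP}
Let $\ka=0$ and let $R$ be large enough. If $u=u_a$ exists on $[r_H,R]$, is positive on
$[r_H,R)$, and satisfies $u(R)\le s_1$ and $0\le P(R)\le\eta$, then
$$
u(R)+|\dot u(R)|<\delta.
$$
\end{lem}

\begin{proof}
Suppose that there are counterexamples along a sequence $R\to\infty$. Let $t$ be the
proper distance measured inward from $r=R$, and write $v(t)=u$ for $0\le t\le R^{3/4}$.
On this interval $R/2\le r\le R$, so $1/R\le H\le5/R$. By \eqref{KG} and \eqref{bg},
\begin{equation}\label{in}
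v_{tt}=Hv_t+U'(v)-\Om^2v,\qquad
\frac{v_t^2}R-\frac{Cv^2}{R^2}\le P_t\le\frac{5v_t^2}R.
\end{equation}
As long as $v\le s_1$ we have $v_t^2\le2P+C$, and Gronwall's lemma gives
$P\le\eta+CR^{-1/4}\le2\eta$. By \eqref{well}, $v$ cannot reach $s_1$. Therefore
$0\le v<s_1$, and $v_t$, $v_{tt}$ are bounded independently of $R$.

We claim that $\int_0^1v_t^2\ge c$, with $c$ independent of $R$. Otherwise a subsequence
converges in $C^1([0,1])$ to a constant $s\in[\delta,s_1]$ with $U'(s)=\om^2s$ and
$U(s)\le\om^2s^2/2$. The last inequality gives $s\ge\zeta$, and then the equality
contradicts \eqref{well}.

By \eqref{in} and $P(R)\ge0$, it follows that
$$
P\ge\frac cR-\frac C{R^{5/4}}\ge\frac c{2R}\qquad\text{for }1\le t\le R^{3/4}.
$$
For these $t$, \eqref{well} gives $v_t^2\ge c/R$ where $v\le s_0$, and $v_{tt}\le-\eta/2$
where $v\ge s_0$. Every critical point of $v$ is thus a strict maximum, so $v$ has at
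most two intervals of monotonicity. On each of them it spends a time at most $C\sqrt R$
below $s_0$ and a time at most $C$ above $s_0$. Hence $R^{3/4}-1\le C\sqrt R$, which is
false for large $R$.
\end{proof}

We now fix $R\ge1$ so large that Lemma \ref{AP} holds and, for $\ka=0$ and $r\ge R$,
\eqref{well} holds together with
\begin{equation}\label{R}
N_0\ge\tfrac34,\qquad 4\mu^2H\ge\Om\dot\Om.
\end{equation}

\begin{lem}\label{INT}
Let $\ka=0$. There is $a_*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[$(1)$] For $0<a<a_*$, $u_a$ exists and is positive on $[r_H,R]$, $u_a(R)<s_1$ and
$P(R)<\eta$. For small $a$, moreover, $u_a'(R)>0$.
\item[$(2)$] $u_{a_*}$ exists on $[r_H,R]$, $u_{a_*}(R)=0$ and $u_{a_*}'(R)<0$.
\end{itemize}
\end{lem}

\begin{proof}
For small $a>0$ we have $|u_a|\le\delta$ on $[r_H,R]$. Then $(r^2N_0u_a')'>0$ as long as
$u_a>0$, so $u_a$ is positive and $u_a'>0$. Let $(0,a_*)$ be the largest interval of
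values $a$ for which $u_a$ exists and is positive on $[r_H,R]$.

The inequalities $u_a(R)<s_1$ and $P(R)<\eta$ hold for small $a$. At a first value in
$(0,a_*)$ where one of them fails, \eqref{well} excludes $u_a(R)=s_1$, so $P(R)=\eta$.
Lemma \ref{AP} then gives $P(R)\le(1+m^2)\delta^2/2<\eta$, a contradiction. This proves
(1).

We claim that $S(a)=\max_{[r_H,R]}u_a$ is bounded on $(0,a_*)$. If not, it takes every
value $S>s_1$, and such a maximum is attained in $[r_H,R)$. By \eqref{KG}, or by
\eqref{hor} if it is attained at $r_H$, we get $U'(S)\le\om^2S$. Consequently
$$
0\le U(s)\le C(1+s^2)\qquad\forall s\in\R.
$$
Since $P(r_H)\le0$, \eqref{KG} and \eqref{bg} give $P\le\om^2S(a)^2/2$. So
$|\dot u_a|\le CS(a)$ when $S(a)\ge1$. There is therefore $\bar r\in(r_H,R)$, independent
of $a$, such that $\max_{[\bar r,R]}u_a\ge S(a)/2$ when $S(a)\ge1$. For $C_1$ large, the
function $D=P+C_1(1+u_a^2)$ dominates $\frac12\dot u_a^2+1+u_a^2$. Since $H$ is bounded on
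$[\bar r,R]$, it satisfies $|\dot D|\le CD$ there. By (1), $D(R)$ is bounded. Hence $S(a)$
is bounded, which proves the claim.

Thus $a_*<\infty$. Integrating the equation from $r_H$ shows that $u_a'$ is uniformly
bounded as well, so $u_{a_*}$ exists and is nonnegative on $[r_H,R]$. By maximality it
has a zero. Its zeros are simple, so the only one is $R$.
\end{proof}

We can now define the auxiliary problem. Let $\Lambda=\max_{0\le s\le s_1}U'(s)/s$ and
$$
\hat f(s)=s\,\min\Big\{\Lambda,\ \max\Big\{\frac{U'(s)}s,\ \nu^2\Big\}\Big\}.
$$
This function is locally Lipschitz, and
\begin{equation}\label{fhat}
\nu^2\le\frac{\hat f(s)}s\le\Lambda,\qquad \hat f=U'\ \text{ on }[-\delta,\delta],\qquad
\hat f\ge U'\ \text{ on }[0,s_1].
\end{equation}
For $\ell>0$, to be chosen below, and $r\ge R$, set
$$
T_r(s)=\max\big\{-\ell e^{-\mu(r-R)},\ \min\{s,\ \ell e^{-\mu(r-R)}\}\big\},\qquad
\hat u=T_r(u),\qquad \hat v=T_r(u').
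$$
The penalized problem consists of $(EMS)$ on $[r_H,R]$, with the data of Lemma \ref{IVP},
and of
$$
\left\{\begin{aligned}
&(rN)'=1-\frac{Q^2}{r^2}-\ka r^2\big(N\hat v^2+\Om^2\hat u^2+2U(\hat u)\big),\\
&N\sigma'=\ka r\sigma\big(N\hat v^2+\Om^2\hat u^2\big),\\
&\Phi'=\frac{\sigma Q}{r^2},\qquad \sigma NQ'=\ka\ga^2r^2\Phi\hat u^2,\\
&(r^2\sigma Nu')'=r^2\sigma\big(\hat f(u)-\Om^2u\big)
\end{aligned}\right.
\eqno{(APE)}
$$
for $r\ge R$, with $N,\sigma,\Phi,Q,u,u'$ continuous at $R$. This is a locally Lipschitz
system, so its solution depends continuously on $(a,\ka)$.

\begin{Rem}\label{REM}
If $|u|\le\delta$ and $|u|+|u'|\le\ell e^{-\mu(r-R)}$ for $r\ge R$, then a solution of the
penalized problem solves $(EMS)$.
\end{Rem}

The penalization gives an a priori bound for the nonlocal coefficients.

\begin{lem}\label{BD}
For every $\ell>0$ there is $\ka_1>0$ such that, for $0\le a\le a_*$ and
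$0\le\ka\le\ka_1$, the solution of the penalized problem exists on $[r_H,\infty)$.
Moreover,
$$
\Delta(r):=r|N-N_0|+|\sigma-1|+|\Phi-\Phi_0|+|Q-qr_H|\to0\quad\text{as }\ka\to0,
$$
uniformly in $r\ge R$ and $a\in[0,a_*]$.
\end{lem}

\begin{proof}
By Lemmas \ref{IVP} and \ref{INT} and the compactness of $[0,a_*]$, the solution exists on
$[r_H,R]$ for small $\ka$, and $\Delta(R)\to0$ uniformly in $a$. As long as
$\Delta\le1/4$, we have $N\ge1/2$ and $\sigma\ge3/4$. The terms of $(APE)$ that contain
$\ka$ are then bounded by $C\ka r^2e^{-2\mu(r-R)}$, with $C$ depending on $\ell$.
Integrating the equations for $\sigma$, $Q$, $\Phi$ and $rN$, in this order, we find
$\Delta(r)\le C(\Delta(R)+\ka)$. For small $\ka$, therefore, $\Delta$ never reaches $1/4$.
The function $u$ cannot blow up, since $\hat f$ has linear growth.
\end{proof}

Let $K=1+\max_{0\le a\le a_*}(|u_a(R)|+|u_a'(R)|)$. Decreasing $\ka_1$, we may assume that
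\begin{equation}\label{coef}
\tfrac12\le N,\sigma\le2,\quad \nu^2-\Om^2\ge2\mu^2\quad\text{on }[R,\infty),\qquad
|u(R)|+|u'(R)|\le K.
\end{equation}
None of these constants depends on $\ell$.

\begin{lem}\label{DEC}
Let $0<a\le a_*$ and $0\le\ka\le\ka_1$. Then $r^2\sigma Nuu'$ is strictly increasing on
$[R,\infty)$. There is $\ell_0>0$, independent of $a$, $\ell$ and $\ka$, such that if
$uu'\le0$ on $[R,\infty)$, then
$$
uu'<0\qquad\text{and}\qquad |u|+|u'|\le\ell_0e^{-\mu(r-R)}\qquad\text{on }[R,\infty).
$$
\end{lem}

\begin{proof}
Write the last equation of $(APE)$ as $(\alpha u')'=\vartheta u$, with
$\alpha=r^2\sigma N$. By \eqref{fhat} and \eqref{coef},
$\mu^2\alpha\le\vartheta\le2\Lambda\al\alpha$ holds with the convention $\al=1$; that is,
$\mu^2\le\vartheta/\alpha\le2\Lambda$. The function $Z=-\alpha uu'$ satisfies
$$
Z'=-\alpha u'^2-\vartheta u^2\le-2\mu|Z|,
$$
and $Z'<0$ because $u$ and $u'$ do not vanish together.

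Suppose that $Z\ge0$ on $[R,\infty)$. Then $0<Z\le CR^2K^2e^{-2\mu(r-R)}$. Also $u^2$ is
monotone and $\vartheta u^2$ is integrable, so $u\to0$ and
$$
u(r)^2=\int_r^\infty\frac{2Z}\alpha\le Ce^{-2\mu(r-R)}.
$$
Hence $\alpha u'$ has a limit at infinity. This limit is zero, since otherwise
$|u|\ge c/r$. It follows that
$|\alpha u'|\le\int_r^\infty\vartheta|u|\le Cr^2e^{-\mu(r-R)}$. All these constants depend
only on $K$, $\mu$ and $\Lambda$.
\end{proof}

From now on $\ell=\ell_0$.

\begin{thm}\label{PEN}
For each small $\ka>0$ there is $a_\ka\in(0,a_*)$, bounded away from $0$, for which the
solution of the penalized problem satisfies
$$
uu'<0\qquad\text{and}\qquad |u|+|u'|\le\ell e^{-\mu(r-R)}\qquad\text{on }[R,\infty).
$$
\end{thm}

\begin{proof}
Fix $a_0\in(0,a_*)$ with $u_{a_0}'(R)>0$, and let
$$
\mathcal A_\pm=\{a\in[a_0,a_*]:\ \pm u(r)>0\text{ and }\pm u'(r)>0\text{ for some }r\ge R\}.
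$$
These sets are relatively open, and they are disjoint by the first assertion of Lemma
\ref{DEC}. When $\ka=0$, Lemma \ref{INT} gives $a_0\in\mathcal A_+$ and
$a_*\in\mathcal A_-$. By continuity this remains true for small $\ka$. So some
$a_\ka\in(a_0,a_*)$ belongs to neither set, and Lemma \ref{DEC} applies to it.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We show that, for small $\ka$, the solution given by Theorem \ref{PEN} satisfies
\begin{equation}\label{goal}
u>0\ \text{ on }[r_H,R]\qquad\text{and}\qquad u(R)<\delta.
\end{equation}
Suppose that this fails along a sequence $\ka\to0$. We may assume that
$a_\ka\to a\in(0,a_*]$. Let $u$ be the solution of the penalized problem for this $a$ and
$\ka=0$. Since \eqref{goal} is an open condition, it is enough to prove it for $u$.

By continuous dependence $uu'\le0$ on $[R,\infty)$, so $uu'<0$ there by Lemma \ref{DEC}.
In particular $u(R)\ne0$ and $a<a_*$. By Lemma \ref{INT}, $u$ is positive on
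$[r_H,\infty)$, $u(R)<s_1$ and $P(R)<\eta$.

On $[R,\infty)$, the function $w=-\dot u/u$ is positive and satisfies
$$
\dot w=w^2-Hw-\Big(\frac{\hat f(u)}u-\Om^2\Big)\le w^2-4\mu^2.
$$
If $w<2\mu$ at some point, then $w$ reaches zero at a finite distance. Therefore
$\dot u^2\ge4\mu^2u^2$. Now put
$$
\hat P=\tfrac12\dot u^2+\tfrac12\Om^2u^2-\int_0^u\hat f.
$$
Its derivative is $-H\dot u^2+\Om\dot\Om u^2$, which is nonpositive by \eqref{R}, and
$\hat P\to0$ at infinity. Together with \eqref{fhat}, this gives
$P(R)\ge\hat P(R)\ge0$. Lemma \ref{AP} yields $u(R)<\delta$, and \eqref{goal} is proved.

For small $\ka>0$ we thus have $0<u<\delta$ on $[R,\infty)$. By Remark \ref{REM}, the
solution of Theorem \ref{PEN} solves $(EMS)$, and hence it is smooth. By Lemmas \ref{IVP}
and \ref{BD}, $N'(r_H)>0$, $N>0$ for $r>r_H$, and $r(1-N)$ is bounded. It is the required
black hole. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

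Throughout this section we consider a black hole with hair. Replacing $u$ by $\sqrt\ka\,u$
and $U$ by $\ka U(\cdot/\sqrt\ka)$ does not change $m$, $\om_0$ or $\ga$, so we take
$\ka=1$. Rescaling $t$, we take $\sigma(r_H)=1$.

We first check that $\Phi(r_H)=0$. The equation for $\sigma$ gives $\Phi u=0$ at $r_H$. If
$\Phi(r_H)\ne0$, the function
$$
D=(r^2\sigma Nu')^2+\ga^2r^4\Phi^2u^2
$$
vanishes at $r_H$. It satisfies $|D'|\le CD$ near $r_H$, because the terms in $uu'$
cancel. This forces $u\equiv0$.

So the solution is one of those in Lemma \ref{IVP}, with $q^2<1$ and $a\ne0$. In
particular $h,\dot u\to0$ as $r\to r_H$, and $(u,\dot u)\ne(0,0)$ everywhere. By the
symmetry $(\Phi,Q)\mapsto(-\Phi,-Q)$ we may assume $q\ge0$. If $q=0$, uniqueness gives
$\Phi\equiv Q\equiv0$. If $q>0$, then $\Phi$ and $Q$ are positive and nondecreasing for
$r>r_H$.

With the notations of Section 1, $(EMS)$ gives
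\begin{gather}
\dot h=E-hg,\qquad \dot E=-2kE+\ga\Om u^2,\qquad \dot k=kg-k^2-\dot u^2-\Om^2u^2,\label{e1}\\
2kg+k^2+E^2=r^{-2}+2P.\label{e2}
\end{gather}
Differentiating \eqref{e2} and using \eqref{KG} and \eqref{e1}, we also get
\begin{equation}\label{e3}
\dot g=E^2-g^2-2kg+2\Om^2u^2-2U(u).
\end{equation}
We introduce
$$
X=r^2V(g-hE),\qquad Y=r^2V(\ga^2hE-m^2g),\qquad W=\ga^2\Phi^2-m^2V^2=V^2(\Om^2-m^2).
$$
Then $X\to r_H^2N'(r_H)/2>0$ and $W\to0$ as $r\to r_H$, and
\begin{gather}
(V^2-\Phi^2)'=\frac{2\sigma X}{r^2},\qquad \dot X=r^2V\big(\Om^2u^2-2U(u)\big),\label{X}\\
W'=\frac{2\sigma Y}{r^2},\qquad
\dot Y=r^2V\big[(\ga^2-m^2)E^2+(\ga^2-2m^2)\Om^2u^2+2m^2U(u)\big].\label{Y}
\end{gather}

\begin{lem}\label{INF}
The functions $r(1-N)/2$, $\sigma$, $Q$ and $h$ have finite limits $M$, $\sigma_\infty$,
$Q_\infty$ and $h_\infty$ at infinity. Moreover,
$$
\int^\infty r^2\big(u'^2+u^2+|P|\big)dr<\infty,\qquad u=O(1/r),\qquad \ga h_\infty\le m.
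$$
\end{lem}

\begin{proof}
By the first equation of $(EMS)$, $r(1-N)$ is nondecreasing. Since it is bounded,
$r^2(u'^2+\Om^2u^2+U(u))$ is integrable at infinity. So is $r^2u^2$, by $(U_2)$ and
$u\to0$. Then $r^2u(r)^2\le\int_r^\infty t^2(u'^2+u^2)\,dt$ is bounded, and the second
equation shows that $\sigma$ increases to a finite limit. If $q>0$, then $h\ge c$ for large
$r$, so $Q'=r^2\Om^2u^2/(h\sqrt N)$ is integrable. Hence $Q$, $\Phi$ and $h$ have finite
limits. Note also that $N'$, $\sigma'$, $\Phi'$ and $W'$ are integrable at infinity.

Suppose that $\ga h_\infty>m$, so that $W$ has a positive limit. In the variable $y$ given
by $dy=dr/(\sigma N)$, the function $v=ru$ satisfies
$$
v_{yy}+Wv=\Pi v,\qquad \Pi=\frac{\sigma N(\sigma N)'}r+V^2\Big(\frac{U'(u)}u-m^2\Big).
$$
Here $\Pi$ is integrable at infinity, because $U'(u)/u-m^2=O(u^2)$. For large $r$, the
positive function $D=v_y^2+Wv^2$ satisfies $|D_y|\le C(|W_y|+|\Pi|)D$, so it has a positive
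limit. But $D\le Cr^2(u'^2+u^2)$ is integrable, a contradiction.
\end{proof}

Set $b=\min\{1,\om_0/\ga\}$. The first inequality below is a spherically symmetric form of
the Bogomolny bound of Gibbons and Hull \cite{GH}.

\begin{lem}\label{BPS}
For all $r>r_H$,
$$
r(k+bE)<1\qquad\text{and}\qquad b\,r(E+hk)<1.
$$
\end{lem}

\begin{proof}
The function $z=r(k+bE)$ equals $bq<1$ at $r_H$. By \eqref{e1} and \eqref{e2},
$$
\dot z=\frac{1-z^2-(1-b^2)r^2E^2}{2r}
-r\Big[\frac{\dot u^2}2+\frac{(\Om-b\ga)^2u^2}2+U(u)-\frac{b^2\ga^2u^2}2\Big]
\le\frac{1-z^2}{2r}.
$$
Hence $z<1$. This implies the second inequality wherever $h\le1$. By \eqref{e1},
$$
\big(r(E+hk)\big)^{\textstyle\cdot}=rh\big[\ga^2(1-h^2)u^2-\dot u^2\big].
$$
So $r(E+hk)$ is nonincreasing on each component of $\{h>1\}$. Since $h=1$ at the left end
of such a component, the inequality holds there too.
\end{proof}

\begin{lem}\label{POS}
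Let $r_2\ge r_H$. If $h_\infty\le b$ and $\Om^2u^2\le2U(u)$ on $(r_2,\infty)$, then
$X\ge0$ and $g\ge0$ on $(r_2,\infty)$.
\end{lem}

\begin{proof}
By \eqref{X}, $X$ is nonincreasing on $(r_2,\infty)$. By \eqref{e2},
$$
X=\sigma\Big(\frac{r(1-N)}2-\frac{Q^2}{2r}+r^3P\Big)-\Phi Q.
$$
Lemma \ref{INF} provides a sequence $r\to\infty$ along which $r^3P\to0$. So
$X\to\sigma_\infty(M-h_\infty Q_\infty)$. Lemma \ref{BPS} gives $r(1-\sqrt N)>bQ$, whence
$M\ge bQ_\infty\ge h_\infty Q_\infty$. Thus $X\ge0$, and $g\ge hE\ge0$.
\end{proof}

The next lemma adapts the energy argument used for neutral fields in \cite{B,Su}.

\begin{lem}\label{OUT}
Let $r_2\ge r_H$. Suppose that $g\ge0$ and $\Om\le\om_0$ on $(r_2,\infty)$, and that
$m^2-\Om^2\ge c/r$ for large $r$. Then $r_2>r_H$ and
$$
P_0:=\tfrac12\dot u^2+\tfrac12\om_0^2u^2-U(u)>0\qquad\text{at } r_2.
$$
\end{lem}

\begin{proof}
Since $U'(u)/u=m^2+O(r^{-2})$, we have $U'(u)/u>\Om^2$ for large $r$. There $r^2Vu\dot u$
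is strictly increasing, and it must be negative because $u\to0$. Let $(r_3,\infty)$ be the
largest interval of this form in $(r_2,\infty)$ on which $u\dot u<0$. On it,
$$
\dot P_0=-H\dot u^2+(\om_0^2-\Om^2)u\dot u<0,
$$
and $\liminf_{r\to\infty}P_0\ge0$. Hence $P_0(r_3)>0$. By the definition of $\om_0$, this
forces $\dot u(r_3)\ne0$. Also $u(r_3)\ne0$, since $|u|$ decreases after $r_3$. It follows
that $r_3=r_2>r_H$.
\end{proof}

The last lemma is the main step. It excludes that $\Om$ comes back down to $m$ after
exceeding it.

\begin{lem}\label{DES}
Assume $\om_0=m<\ga$ and $q>0$, so that $b=m/\ga<1$. There is no $r_2\in(r_H,\infty]$ such
that $h>b$ and $Y<0$ in a left neighborhood of $r_2$, and
$$
\lim_{r\uparrow r_2}h=b,\qquad \limsup_{r\uparrow r_2}P\ge0.
$$
\end{lem}

\begin{proof}
Suppose that $r_2$ exists, and put $\xi=g/E$. From \eqref{e1}, \eqref{e3} and
$2U(u)\ge m^2u^2$,
\begin{equation}\label{xi}
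\dot h=E(1-h\xi),\qquad
\dot\xi\le E(1-\xi^2)+\frac{\ga^2hu^2}E\Big(2h-\frac{b^2}h-\xi\Big).
\end{equation}
The inequality $Y<0$ means $\xi>h/b^2$. So $\xi>1/b$ and $\dot h<0$ just before $r_2$. Let
$(r_1,r_2)$ be the largest interval ending at $r_2$ on which $\dot h<0$. Since $h\to0$ at
the horizon, we have $r_1>r_H$ and
\begin{equation}\label{r1}
h>b\ \text{ on }[r_1,r_2),\qquad \xi(r_1)=1/h(r_1)<1/b.
\end{equation}
On $(r_1,r_2)$ we have $g>0$ and $\dot\Om<0$, so $P$ is nonincreasing by \eqref{KG}. Hence
$P\ge0$ on $[r_1,r_2)$. We set
$$
\tau=\sqrt{1-b^2},\qquad
\lambda=\begin{cases}4-3b^2=1+3\tau^2&\text{if }b^2>3/4,\\ +\infty&\text{if }b^2\le3/4.\end{cases}
$$

\noindent\emph{Step 1: $\xi\ge\lambda$ at some point of $[r_1,r_2)$.}
Assume instead that $\xi<\lambda$ there. Where $\xi>1$, put
$$
\rho=\sqrt{\xi^2-1},\qquad I=\frac{\xi-h}\rho.
$$
Let $(r_3,r_2)\subset(r_1,r_2)$ be the largest interval ending at $r_2$ on which
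\begin{equation}\label{open}
\xi>1\qquad\text{and}\qquad 2h-b^2/h<\xi.
\end{equation}
It is not empty. On it, \eqref{xi} gives $\dot\xi<0$ and
$$
\dot I=\frac{h\xi-1}{\rho^3}\big(\dot\xi+E\rho^2\big)\le0.
$$
Since $(\xi-b)^2-\tau^2\rho^2=(b\xi-1)^2$ and $\rho>\tau/b$ near $r_2$, we have
$\liminf_{r\uparrow r_2}I\ge\tau$. Therefore, at $r_3$,
$$
\xi>1/b\qquad\text{and}\qquad h\le h_0:=\xi-\tau\rho.
$$
By \eqref{r1}, $r_3>r_1$. Write $\rho=\tau t$ at $r_3$, so that $t>1$. Direct computation
gives
\begin{gather*}
2h_0^2-\xi h_0-b^2=\tau^2t\big[(1+2\tau^2)t+t^{-1}-3\xi\big],\\
\big[(1+2\tau^2)t+t^{-1}\big]^2-9\xi^2=(1-\tau^2)(1-4\tau^2)t^2+t^{-2}+4\tau^2-7.
\end{gather*}
The last expression is negative if $\tau^2\ge1/4$. If $\tau^2<1/4$, then $\xi<\lambda$
means $t^2<6+9\tau^2$, and the expression is less than
$(1-4\tau^2)(6+9\tau^2)+4\tau^2-6<0$. Since $2h-b^2/h$ increases with $h$, we conclude that
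\eqref{open} holds at $r_3$. This contradicts the maximality of $(r_3,r_2)$.

In particular, the lemma is proved when $b^2\le3/4$.

\medskip
\noindent\emph{Step 2: the case $b^2>3/4$.}
On $[r_1,r_2)$, define
$$
p=\frac1h,\qquad x=\frac kE,\qquad \theta=3\max\{b-p,0\},\qquad L=g-\lambda E+\theta k.
$$
We first consider a point where $\xi\ge1$ and $L\ge0$. By \eqref{e2}, $P\ge0$ and Lemma
\ref{BPS},
$$
(g+k)^2\ge2kg+k^2+E^2\ge r^{-2}>b^2(E+hk)^2.
$$
Thus $x(b-p)\le p(\xi-b)$, and so
\begin{equation}\label{th}
\theta x\le3p(\xi-b).
\end{equation}
As $\theta=0$ for $p\ge b$, we get $\lambda-\xi\le\theta x\le3b(\xi-b)$, that is,
\begin{equation}\label{low}
\xi\ge\xi_0:=\frac4{1+3b}>1.
\end{equation}

Next, suppose that $\xi\ge1$ and $L=0$ at a point of $(r_1,r_2)$. We claim that the left
derivative $\dot L$ is negative there. By \eqref{e1} and \eqref{e3},
$$
\dot L\le E^2-g^2+\theta k(g+k)+\dot\theta k+\Om^2u^2\big(2-\lambda p-b^2p^2-\theta\big).
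$$
For $\sqrt3/2<b<1$ we have $\lambda\ge2/b-b^3$ and $2/b+b^3\le3$, because
$$
(b-1)(b^3-2b^2-2b+2)\ge0\qquad\text{and}\qquad (b-1)(b^3+b^2+b-2)\le0.
$$
Hence
$$
2-\lambda p-b^2p^2\le(b-p)(2/b+b^2p)\le\theta,
$$
and the term in $u^2$ can be dropped. If $p\ge b$, then $\theta=0$, $\dot\theta\le0$ and
$\xi=\lambda$, so $\dot L<0$. If $p<b$, then $\dot\theta=-3pE(\xi-p)$, and
\begin{align*}
\frac{\dot L}{E^2}&\le1-\xi^2+\theta x(\xi+x)-3px(\xi-p)\\
&=1-\xi^2+\theta x(\xi-p)+x\big[\theta x-3p(\xi-b)\big]\\
&\le1-\xi^2+3p(\xi-p)(\xi-b)\ \le\ -\xi^2\varphi(\xi),
\end{align*}
where $\varphi(\xi)=1-\xi^{-2}-\frac34(\xi-b)$. Here we used \eqref{th} and
$p(\xi-p)\le\xi^2/4$. Now $\xi_0\le\xi\le\lambda<7/4$, the function $\varphi$ is concave,
and
$$
\varphi(\xi_0)=\frac{3(1-b)(9b^2+6b-11)}{16(1+3b)}>0,\qquad
\varphi\Big(\frac74\Big)>\frac{33}{49}-\frac{21}{16}+\frac{3\sqrt3}8>0.
$$
So $\varphi(\xi)>0$, and the claim is proved.

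By Step 1 there is $r_4\in[r_1,r_2)$ with $\xi(r_4)\ge\lambda$. Let $[r_5,r_4]$ be the
largest interval of this form in $[r_1,r_4]$ on which $\xi\ge1$ and $L\ge0$. By
\eqref{low} and the claim, $r_5=r_1$. Then $h(r_1)=1/\xi(r_1)<1$, so $\theta(r_1)=0$ and
$\xi(r_1)\ge\lambda$. But $b\lambda-1=(1-b)(3b^2+3b-1)>0$. Thus $\xi(r_1)>1/b$, which
contradicts \eqref{r1}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}}

If $q=0$, then $h\equiv0$, and Lemmas \ref{POS} and \ref{OUT} with $r_2=r_H$ give a
contradiction. So we assume $q>0$. Since $\om_0\le m$, the hypothesis leaves two cases.

\medskip
\noindent\emph{Case 1: $\ga\le\om_0$.}
Here $b=1$. Put $g_0=g-P/k$. By \eqref{e2} and Lemma \ref{BPS},
$$
2k(g_0-E)=r^{-2}-(k+E)^2>0.
$$
From \eqref{KG}, \eqref{e1} and $k\dot\sigma=\sigma(\dot u^2+\Om^2u^2)$ we obtain
$$
(\sigma P)^{\textstyle\cdot}=\sigma\big[-(g_0+2k)\dot u^2+\ga\Om u^2(E-hg_0)\big],
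$$
which is negative wherever $h\ge1$. If in addition $P\ge0$, then
$\dot h=E-hg\le E-g_0<0$. So there cannot be a first point where both $h\ge1$ and $P\ge0$.
Since $h\to0$ at the horizon, we conclude that $P<0$ wherever $h\ge1$.

This has two consequences. First, $\Om^2u^2\le2U(u)$ everywhere: where $h\ge1$ this
follows from $P<0$, and where $h<1$ it follows from $\ga\le\om_0$. Second, $h_\infty\le1$.
Otherwise $\sigma P$ would be negative and decreasing near infinity, contrary to Lemma
\ref{INF}.

Lemma \ref{POS} now gives $X\ge0$ and $g\ge0$ on $(r_H,\infty)$. By \eqref{X}, the
function $V^2(1-h^2)$ is nonnegative and has a positive limit. Hence $\Om\le\ga\le\om_0$
everywhere, and $\ga h_\infty<\ga\le m$. Lemma \ref{OUT} with $r_2=r_H$ gives a
contradiction.

\medskip
\noindent\emph{Case 2: $\om_0=m<\ga$.}
By Lemma \ref{INF}, $h_\infty\le b<1$ and $W$ has a limit $W_\infty\le0$. By \eqref{Y} and
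$2U(u)\ge m^2u^2$,
$$
\dot Y\ge r^2V\Big[(\ga^2-m^2)E^2+\big((\Om^2-m^2)^2+\Om^2(\ga^2-\Om^2)\big)u^2\Big].
$$
So $Y$ is strictly increasing wherever $h\le1$. In particular it has a fixed sign near
infinity.

Suppose that $W_\infty=0$ and $Y<0$ near infinity. Then $W>0$ there, that is, $h>b$.
Moreover $\limsup_{r\to\infty}P\ge0$ by Lemma \ref{INF}. This contradicts Lemma \ref{DES}
with $r_2=\infty$.

Otherwise, either $W_\infty<0$, or $W'\ge c/r^2$ near infinity. In both situations
$m^2-\Om^2=-W/V^2\ge c/r$ for large $r$. Let $r_2\ge r_H$ be the last zero of $W$. On
$(r_2,\infty)$ we have $\Om<m=\om_0$, so Lemmas \ref{POS} and \ref{OUT} give $r_2>r_H$ and
$P_0(r_2)>0$. Then $h(r_2)=b$, $P(r_2)=P_0(r_2)>0$ and $Y(r_2)\le0$. Since $Y$ is strictly
increasing near $r_2$, we have $Y<0$, and hence $h>b$, just before $r_2$. This again
contradicts Lemma \ref{DES}, and the theorem is proved. \hfill$\Box$

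\end{document}
```

Correction to the source above: the second sentence of the proof of Lemma 2.6 contains a stray undefined macro `\al` and should read "By \eqref{fhat} and \eqref{coef}, $\mu^2\le\vartheta/\alpha\le2\Lambda$."
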